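\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tp}{\operatorname{top}}

\title{Splitting-off in Hypergraphs in Almost-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'erczi, Chandrasekaran, Kir\'aly, and Kulkarni proved that a vertex of a weighted hypergraph can always be split off completely without changing the connectivity of any pair of other vertices. With $n$ vertices and $m$ hyperedges their algorithm takes $O(n^6(n+m)^3)$ time, and they asked whether near-linear time is possible. We give a deterministic algorithm that uses $O(n)$ flow computations. For input size $L$ and polynomially bounded weights, it runs in $nL^{1+o(1)}$ time. This is optimal up to the factor $L^{o(1)}$: there are instances whose only solution has size $\Omega(nL/\log L)$, so near-linear time is impossible if the hypergraph has to be written out. We also show that some solution can always be described by one circular arc per hyperedge at the vertex. Finding this description reduces to polylogarithmically many flow and Gomory--Hu tree computations, and it takes $L^{1+o(1)}$ time for graphs and for hypergraphs of rank three.
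\end{abstract}

\section{Introduction}

Splitting-off removes a vertex from a graph by pairing up its edges and replacing each pair with a single edge. By theorems of Lov\'asz \cite{Lov} and Mader \cite{Mad}, under mild conditions the pairing can be chosen so that the global, respectively every local, edge-connectivity of the other vertices is unchanged. These theorems are standard tools in augmentation, orientation, and packing problems \cite{Frank}, and much work has gone into making them fast. Global connectivity can now be preserved in near-linear time \cite{CLP}, and the connectivity of a set of terminals with polylogarithmically many maximum flows \cite{CHLP}. The algorithms that preserve all local connectivities \cite{Gab,LY} are considerably slower. B\'erczi, Chandrasekaran, Kir\'aly, and Kulkarni \cite{BCKK} introduced a splitting-off operation for hypergraphs and showed that it can always preserve local connectivity. In this work, we determine the time needed to compute such a splitting-off, up to a subpolynomial factor.

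\paragraph{Notation.}
The input is a hypergraph $G=(V+s,E)$ with weights $w:E\to\Z_+$ and a special vertex $s\notin V$. We regard a hyperedge $e$ as $w(e)$ parallel copies. We write $d_G(X)$ for the number of copies that meet both $X$ and its complement, and $\lambda_G(u,v)$ for the minimum of $d_G(X)$ over sets $X$ separating $u$ from $v$. Let $n:=|V|\ge2$ and $m:=|E|$, and let $L:=n+\sum_{e\in E}|e|$ be the \emph{size} of $G$. The \emph{rank} is the largest cardinality of a hyperedge. The hyperedges that join $s$ to other vertices are $e_1+s,\dots,e_k+s$, with weights $w_1,\dots,w_k$. Weights are \emph{polynomially bounded} if they are at most $L^{O(1)}$, and $\tilde O$ hides powers of $\log L$.

\paragraph{Hypergraph Splitting-off.}
We use the operations of \cite{BCKK}.

\begin{definition}
A \emph{merge} replaces copies of two hyperedges $e,f$ that satisfy $e\cap f=\{s\}$ with a copy of $e\cup f$. A \emph{trim} replaces a copy of a hyperedge $e\ni s$ with a copy of $e-s$. A hypergraph $G^*$ is a \emph{complete h-splitting-off} at $s$ if it arises from $G$ by merges and trims and $d_{G^*}(\{s\})=0$. It \emph{preserves local connectivity} if $\lambda_{G^*}(u,v)=\lambda_G(u,v)$ for all distinct $u,v\in V$.
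\end{definition}

The main theorem of \cite{BCKK} finds a local connectivity preserving complete h-splitting-off with $m+O(n)$ hyperedges in $O(n^6(n+m)^3)$ time. Its authors ask for a near-linear time algorithm. Chandrasekaran, Chekuri, and Kulkarni \cite{CCK} later gave another proof of existence, but we know of no improvement to the run-time. Our first result is the following.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that returns a local connectivity preserving complete h-splitting-off at $s$ with at most $m+2\min\{n,k\}$ hyperedges. It uses $2n-1$ maximum flow computations and $O(\log^2 n)$ minimum-cost flow computations on networks with $O(L)$ arcs, and $O(nL)$ further time. In particular, it can be implemented to run
\begin{enumerate}[label=(\arabic*),nosep]
\item in $nL^{1+o(1)}$ time if the weights are polynomially bounded, and
\item in strongly polynomial time $\tilde O(n(n+m)L)$ for arbitrary weights.
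\end{enumerate}
\end{theorem}

Our second result shows that the first of these bounds is optimal up to the factor $L^{o(1)}$, for every algorithm that lists the hyperedges of its output.

\begin{theorem}\label{thm:lower}
For every even $n\ge4$ and every $k$ with $n/2<k\le 2^{n/2}$, there is an instance with these parameters and with weights at most $k$ that has exactly one local connectivity preserving complete h-splitting-off. The size of this splitting-off is $\Omega(nL/\log L)$, and it is $\Omega(nL)$ if $k\le n^2/8$.
\end{theorem}

For $k=n/2+1$ the output has size $\Omega(L^2)$, so the question of \cite{BCKK} has a negative answer if the output is a list of hyperedges. It is natural to ask what happens when the output may be compressed. Our third result is that $2k+1$ numbers always suffice.

\begin{definition}\label{def:circular}
A \emph{circular description} consists of a positive integer $K$ and integers $x_i,\theta_i$ with $0\le x_i\le w_i$ for $i\in[k]$. It gives $x_i$ copies of $e_i+s$ the colors $\theta_i,\theta_i+1,\dots,\theta_i+x_i-1$ modulo $K$. It is \emph{valid} if any two copies of the same color have only $s$ in common. A valid description defines a complete h-splitting-off: merge the copies of each color, and then trim $s$ from all copies that join it to other vertices.
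\end{definition}

\begin{theorem}\label{thm:circular}
Some local connectivity preserving complete h-splitting-off at $s$, with at most $m+2\min\{n,k\}$ hyperedges, has a circular description. It can be found deterministically with $O(\log n)$ Gomory--Hu tree computations and $O(\log^2 n)$ flow computations, on inputs of size $O(L\log n)$, and $O(L\log^2 n)$ further time. If $G$ has rank at most three and polynomially bounded weights, then the total time is $L^{1+o(1)}$.
\end{theorem}

\begin{remark}\label{rem:gap}
For rank four and above, we do not obtain the circular description in almost-linear time unconditionally. Theorem~\ref{thm:circular} reduces this task to computing Gomory--Hu trees of weighted hypergraphs, for which we know no almost-linear time algorithm. The preprint \cite{PG} claims one for unweighted hypergraphs; we do not rely on it.
\end{remark}

\paragraph{Application: Degree-specified connectivity augmentation.}
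Here we are given a weighted hypergraph $G_0$ on $V$, degrees $\mu:V\to\Z_{\ge0}$, and a requirement $r(u,v)$ for each pair of vertices. We seek a weighted hypergraph $H$ in which every vertex $v$ has degree $\mu(v)$ and such that $\lambda_{G_0+H}(u,v)\ge r(u,v)$ for all pairs. Szigeti \cite{Szi} solved this problem in pseudo-polynomial time. B\'erczi, Chandrasekaran, Kir\'aly, and Kulkarni \cite{BCKKaug} solved it in $O(n^7(n+m)^2)$ time.

\begin{theorem}\label{thm:aug}
Degree-specified connectivity augmentation can be solved within the time bounds of Theorem~\ref{thm:main}, where $m$ and $L$ refer to $G_0$ and the degrees count as weights. The returned hypergraph has at most $3n$ hyperedges.
\end{theorem}

\subsection{Proof Technique for Theorems \ref{thm:main} and \ref{thm:circular}}

Like \cite{BCKK}, we view splitting-off as covering a skew-supermodular function. The copies at $s$ have to be colored so that every vertex set sees enough colors, which is a supermodular coloring problem in the sense of Schrijver \cite{Sch}. The algorithm of \cite{BCKK} works for an arbitrary symmetric skew-supermodular function and calls an expensive oracle for every merge. We use the structure of cuts instead. We construct one rooted tree such that only its connected subsets matter, and such that the requirement of a connected subset is essentially determined by its top vertex. This leads to the following problem.

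\begin{definition}
A \emph{tree instance} consists of a weighted hypergraph $J$ on $V$ with cut function $d$ (parallel hyperedges are allowed), a list $e_1,\dots,e_k$ of non-empty hyperedges of $J$ with weights $w=(w_1,\dots,w_k)$, a rooted tree $T$ on $V$, and functions $h,\gamma:V\to\Z_{\ge0}$.
\begin{enumerate}[nosep]
\item A \emph{subtree} is a non-empty set $X\subseteq V$ that is connected in $T$. Its vertex closest to the root is $\tp(X)$, and its \emph{demand} is
\[
q(X):=h(\tp(X))-\gamma(X)-d(X),\qquad\text{where }\gamma(X):=\textstyle\sum_{v\in X}\gamma(v).
\]
\item For an integer vector $0\le x\le w$, let $x[X]:=\sum_{i:\,e_i\subseteq X}x_i$. The vector $x$ \emph{covers} $q$ if $x[X]\ge q(X)$ for all subtrees $X$. A subtree is \emph{$x$-tight} if $x[X]=q(X)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:tree}
Suppose that $w$ covers $q$ in a tree instance of size $L$, and let $K$ be a positive integer with $q(X)\le K$ for all subtrees $X$. Then there are integers $0\le x_i\le w_i$ and $\theta_i$ with the following properties, where $x_i$ copies of $e_i$ receive the colors $\theta_i,\dots,\theta_i+x_i-1$ modulo $K$.
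\begin{enumerate}[label=(\arabic*),nosep]
\item For every subtree $X$, the colored copies contained in $X$ have at least $q(X)$ distinct colors.
\item Every $e_i$ with $x_i>0$ is contained in an $x$-tight subtree.
\item At most $n-1$ indices satisfy $|e_i|\ge2$ and $0<x_i<w_i$.
\item If $k'$ indices satisfy $x_i>0$, then their endpoints $\theta_i$ and $\theta_i+x_i$ take at most $k'+n$ values modulo $K$.
\end{enumerate}
They can be found with $O(\log^2n)$ minimum-cost flow computations on networks with $O(L)$ arcs, and $O(L\log^2 n)$ further time.
\end{theorem}

Our tree is a modification of Kolmogorov's ordered cuts tree \cite{Kol}. That minimal deficient sets are subtrees of a common tree is known from work on source location; see Sakashita, Makino, Nagamochi, and Fujishige \cite{SMNF}. We need more than this, namely the special form of $q$, including for the sets that contain the root. We also borrow the treatment of tight sets in Frank's proof of Mader's theorem \cite{FrankMader}, and the argument of Bern\'ath and Kir\'aly \cite{BK} that a weak cover of minimum total weight is a strong cover.

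\subsection{Proof Technique for Theorem \ref{thm:tree}}

Suppose first that $T$ is a path and that every copy sits at a single vertex. List the copies along the path and color them cyclically, as in McNaughton's wrap-around rule \cite{McN}. Every subtree contains a consecutive run of copies, and so it sees as many colors as it can.

In a general tree, we treat every pendant path in this way. We then compute how many of its copies are needed by the subtrees that reach above it. These copies form an initial segment of the path's list, and they lie in a tight subtree together with the parent of the path. Hence we may move them to the parent and forget the path. Each such round halves the number of leaves.

Each round requires a minimal cover. On the subtrees through a fixed vertex, $h(\tp(X))-\gamma(X)$ is a modular function, so a single flow handles all of them. A centroid decomposition then handles all subtrees with $O(\log n)$ flows. Centroid decompositions have been used in a similar way to find minimum cuts guided by an arborescence \cite{CLN}.

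\section{Preliminaries}

The cut function $d$ of a hypergraph is symmetric and satisfies
\begin{align}
d(X)+d(Y)&\ge d(X\cap Y)+d(X\cup Y),\label{eq:sub}\\
d(X)+d(Y)&\ge d(X-Y)+d(Y-X).\label{eq:posi}
\end{align}
A set function $R$ is \emph{skew-supermodular} if $-R$ satisfies at least one of \eqref{eq:sub} and \eqref{eq:posi} for every pair $X,Y$. For non-negative symmetric requirements $r(u,v)$, the function $R(X)=\max\{r(u,v):u\in X,\ v\notin X\}$ with $R(\emptyset)=R(V)=0$ is symmetric and skew-supermodular \cite[Lemma 8.1.9]{Frank}.

A \emph{Gomory--Hu tree} of a hypergraph is an edge-weighted tree on its vertices with the following property. For all $u\neq v$, every lightest edge on the $u$--$v$ path has weight $\lambda(u,v)$, and deleting it splits the vertices into a minimum $\{u,v\}$-cut. On $N$ vertices, such a tree can be found with $N-1$ minimum cut computations \cite{GH,GR}. A minimum cut in a hypergraph is one maximum flow computation in a network with $O(n+m)$ nodes and $O(L)$ arcs \cite{Law}. We use the following deterministic algorithms, stated for inputs with $N$ nodes and $M\ge N$ arcs or edges.
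\begin{enumerate}[label=(F\arabic*),nosep]
\item A maximum flow can be found in $O(NM)$ time \cite{Orl13}, and a minimum-cost flow in $O(M^2\log^2M)$ time \cite{Orl93}. Both algorithms are strongly polynomial.
\item If all numbers are integers bounded by $M^{O(1)}$, then both problems can be solved in $M^{1+o(1)}$ time \cite{vdB}.
\item A Gomory--Hu tree of a graph with integer weights bounded by $M^{O(1)}$ can be found in $M^{1+o(1)}$ time \cite{AKL}.
\end{enumerate}
A hyperedge of cardinality three has the same cut function as a triangle with half of its weight on each edge. So (F3) also applies to hypergraphs of rank three.

\begin{definition}[following \cite{Kol}]
Let $v_1,\dots,v_\ell$ be distinct vertices of a hypergraph, called terminals. An \emph{ordered tree} for this sequence is a tree on all vertices, rooted at $v_1$, in which non-terminals are leaves and the following holds for every $j\ge2$. The set $D_{v_j}$ of descendants of $v_j$, including $v_j$, has minimum cut value among the sets that contain $v_j$ and avoid $v_1,\dots,v_{j-1}$.
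\end{definition}

In an ordered tree, every terminal precedes the terminals below it. We prove the next lemma in Appendix~\ref{app:ordered}.

\begin{lemma}\label{lem:ordered}
Given a hypergraph of size $L$ and an ordering of all its $n$ vertices, an ordered tree can be found
\begin{enumerate}[label=(\arabic*),nosep]
\item with $n-1$ maximum flow computations and $O(nL)$ further time, or
\item with $O(\log n)$ Gomory--Hu tree and maximum flow computations on inputs of size $O(L\log n)$, and $O(L\log^2n)$ further time. The hypergraphs involved have no larger rank than the given one, and their weights are at most its total weight.
\end{enumerate}
\end{lemma}

\section{Local Connectivity Preserving Circular Splitting-Off}\label{sec:split}

In this section, we derive Theorems \ref{thm:main} and \ref{thm:circular} from Theorem~\ref{thm:tree}.

\subsection{Reduction to a Single Sink}

Compute a Gomory--Hu tree of $G$, and let $st$ be a heaviest tree edge at $s$. For $v\in V-t$, put $r(v):=\lambda_G(v,t)$.

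\begin{lemma}\label{lem:sink}
\begin{enumerate}[label=(\arabic*),nosep]
\item Every $v\in V-t$ lies in a set $C\subseteq V-t$ with $d_G(C)=r(v)$.
\item If $G^*$ is a complete h-splitting-off at $s$ with $\lambda_{G^*}(v,t)\ge r(v)$ for all $v\in V-t$, then $G^*$ preserves local connectivity.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Root the Gomory--Hu tree at $t$. If the path from $v$ to $t$ uses $st$, then it also uses another edge at $s$, which is not heavier. So some lightest edge of the path differs from $st$. The set of vertices below that edge is as required.

(2) Let $X\subseteq V$. A merge lowers the cut value of $X$ if both copies meet $X$, and a trim of $e$ lowers it if $e-s\subseteq X$. Otherwise the value is unchanged. Thus $\lambda_{G^*}\le\lambda_G$ on pairs in $V$. Moreover, an operation that lowers the cut value of $X$ also lowers that of every superset of $X$ in $V$.

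Let $u,v\in V-t$ be distinct with $r(u)\le r(v)$, and take $C\ni u$ as in (1). If $v\notin C$, then
\[
\lambda_G(u,v)\le r(u)\le\min\{\lambda_{G^*}(u,t),\lambda_{G^*}(v,t)\}\le\lambda_{G^*}(u,v).
\]
Suppose that $v\in C$. We have $r(u)\le\lambda_{G^*}(u,t)\le d_{G^*}(C)\le d_G(C)=r(u)$. So $C$ is a minimum $\{u,t\}$-cut of $G^*$, and $d_{G^*}=d_G$ on all subsets of $C$. Let $X$ be a minimum $\{u,v\}$-cut of $G^*$ with $t\notin X$. Since $X\cup C$ separates $u$ from $t$, inequality \eqref{eq:sub} gives $d_{G^*}(X\cap C)\le d_{G^*}(X)$. As $X\cap C$ separates $u$ from $v$, we get $\lambda_G(u,v)\le d_G(X\cap C)=d_{G^*}(X\cap C)\le\lambda_{G^*}(u,v)$.
\end{proof}

\subsection{Reduction to a Tree Instance}

Order $V$ as $v_1=t,v_2,\dots,v_n$ so that $r(v_2)\ge\dots\ge r(v_n)$. The \emph{leader} of a non-empty set $X\subsetneq V$ is the first vertex that $X$ separates from $t$. Let $R(X):=r(v)$, where $v$ is the leader of $X$, and let $R(\emptyset):=R(V):=0$. This is the maximum of $r(v)$ over the vertices that $X$ separates from $t$, so $R$ is symmetric and skew-supermodular.

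Let $J$ be obtained from $G$ by removing $s$ from all hyperedges. We keep $e_1,\dots,e_k$ as separate hyperedges of $J$, even if they are parallel to others. Let $d$ be the cut function of $J$, and put $p:=R-d$. For $X\subseteq V$ we have $d(X)+w[X]=d_G(X)\ge R(X)$, that is,
\begin{equation}\label{eq:wcovers}
w[X]\ge p(X).
\end{equation}

Let $T_0$ be an ordered tree of $J$ for $v_1,\dots,v_n$, with descendant sets $D_v$. For $v\ne t$, put $\rho(v):=p(D_v)=r(v)-d(D_v)$. If $X$ has leader $v$, then $X$ or its complement contains $v$ and no earlier vertex. Hence
\begin{equation}\label{eq:leader}
p(X)\le\rho(v)\qquad\text{whenever $X$ has leader $v$.}
\end{equation}
Let $K:=\max_{v\ne t}\rho(v)$. If $K\le0$, then $d\ge R$, and by Lemma~\ref{lem:sink} it suffices to trim every copy. From now on we assume $K\ge1$, so that $K=\max_{X\subseteq V}p(X)$.

Call $v_j$ with $j\ge2$ a \emph{record} if $\rho(v_j)>\rho(v_i)$ for all $2\le i<j$. Let $z_1,\dots,z_\ell$ be the records in order. We complete $J$ and the list $e_1,\dots,e_k$ to a tree instance as follows.
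\begin{itemize}[nosep]
\item The tree $T$ is obtained from $T_0$ by making every record a child of $t$.
\item We set $\gamma(z_i):=r(z_i)-r(z_{i+1})$ for $i<\ell$ and $\gamma(z_\ell):=r(z_\ell)$. All other vertices have $\gamma(v):=0$.
\item We set $h(v):=r(v)+\gamma(v)$ for $v\neq t$, and $h(t):=\gamma(V)$.
\end{itemize}
In a subtree of $T$ that avoids $t$, only the top can be a record. Therefore every subtree $X$ of $T$ satisfies
\begin{equation}\label{eq:q}
q(X)+d(X)=\begin{cases}r(\tp(X))&\text{if }t\notin X,\\ \gamma(V-X)&\text{if }t\in X.\end{cases}
\end{equation}

\begin{lemma}\label{lem:dominate}
Every subtree $X$ of $T$ satisfies $q(X)\le p(X)$. Conversely, every non-empty set $X\subsetneq V$ contains a subtree $X'$ of $T$ with $q(X')\ge p(X)$.
\end{lemma}
\begin{proof}
If a subtree $X$ avoids $t$, then its top is its leader, so $q(X)=p(X)$. If it contains $t$, then $\gamma(V-X)$ is zero or at most $r(z)$, where $z$ is the first record outside $X$. In both cases $\gamma(V-X)\le R(X)$. This proves the first statement.

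For the second statement, we may pass to a minimal non-empty subset whose $p$-value is at least $p(X)$. So we may assume that
\begin{equation}\label{eq:minimal}
p(Y)<p(X)\qquad\text{for all non-empty }Y\subsetneq X.
\end{equation}
We show that $X$ is then a subtree of $T$ with $q(X)=p(X)$. Let $v$ be the leader of $X$ and let $u$ be the first vertex of $X$. Thus $u=t$ if $t\in X$, and $u=v$ otherwise.

\begin{claim}\label{cl:subtree}
The set $X$ is connected in $T_0$ and has top $u$.
\end{claim}
\begin{proof}
First, $X\subseteq D_u$. This is trivial if $u=t$. Otherwise $d(X\cup D_u)\ge d(D_u)$, so \eqref{eq:sub} gives $p(X\cap D_u)\ge p(X)$, and \eqref{eq:minimal} applies. Next, let $a\in D_u-X$. Since $d(D_a-X)\ge d(D_a)$, inequality \eqref{eq:posi} gives $d(X-D_a)\le d(X)$. The set $X-D_a$ contains $u$, so it still separates $v$ from $t$. Hence $p(X-D_a)\ge p(X)$, and \eqref{eq:minimal} gives $X\cap D_a=\emptyset$. Thus $X$ contains the path from each of its vertices to $u$.
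\end{proof}

\begin{claim}\label{cl:record}
The set $X$ contains no record $z\neq v$ with $\rho(z)\ge\rho(v)$.
\end{claim}
\begin{proof}
Suppose that it does, and put $D:=D_z$. Note that $u\notin D$. If $v\notin D$, then $X\cap D$ has leader $z$ and $X\cup D$ has leader $v$. By \eqref{eq:sub} and \eqref{eq:leader},
\[
p(X\cap D)\ge p(X)+p(D)-p(X\cup D)\ge p(X)+\rho(z)-\rho(v)\ge p(X).
\]
If $v\in D$, then $z$ precedes $v$, and so $t\in X$ and $v\notin X$. Now $X-D$ has leader $z$ and $D-X$ has leader $v$. By \eqref{eq:posi} and \eqref{eq:leader},
\[
p(X-D)\ge p(X)+p(D)-p(D-X)\ge p(X)+\rho(z)-\rho(v)\ge p(X).
\]
Both conclusions contradict \eqref{eq:minimal}.
\end{proof}

Every record after $v$ has a larger $\rho$-value than $v$, so by Claim~\ref{cl:record} it lies outside $X$. If $t\notin X$, then $X-v$ contains no record. So $X$ remains connected in $T$, and $q(X)=p(X)$ by \eqref{eq:q}.

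If $t\in X$, then $X$ remains connected in $T$ because only edges to $t$ were introduced. All vertices before $v$ lie in $X$. If $v$ were not a record, then some earlier record would contradict Claim~\ref{cl:record}. So the records outside $X$ are exactly $v$ and the later records. Hence $\gamma(V-X)=r(v)$, and $q(X)=p(X)$ by \eqref{eq:q}.
\end{proof}

By Lemma~\ref{lem:dominate} and \eqref{eq:wcovers}, the vector $w$ covers $q$, and $q\le K$. Let $x$ and $\theta$ be given by Theorem~\ref{thm:tree}.

\subsection{Correctness of the Splitting-off}

\begin{lemma}\label{lem:correct}
The circular description $(K,x,\theta)$ is valid, and the complete h-splitting-off $G^*$ that it defines preserves local connectivity.
\end{lemma}
\begin{proof}
We call the colored copies of $e_1,\dots,e_k$ \emph{units}. For $X\subseteq V$, let $c(X)$ be the number of colors on the units contained in $X$, and let $b(X)$ be the number of colors on the units that meet $X$. Since $c$ is monotone, Lemma~\ref{lem:dominate} and Theorem~\ref{thm:tree}(1) give
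\begin{equation}\label{eq:c}
x[X]\ge c(X)\ge p(X)\qquad\text{for all }X\subseteq V.
\end{equation}
Let $\mathcal W$ be the family of maximal $x$-tight subtrees. Its members are pairwise disjoint by Lemma~\ref{lem:uncross} below, and every unit lies in one of them by Theorem~\ref{thm:tree}(2). For $W\in\mathcal W$ we have $x[W]=q(W)\le p(W)\le c(W)\le x[W]$. So $x[W]=p(W)$, and the units in $W$ have distinct colors. Two units of the same color therefore lie in disjoint sets, and the description is valid.

Let $\hat d$ be the cut function of $J$ with the units deleted.

\begin{claim}\label{cl:weak}
We have $\hat d(X)+b(X)\ge R(X)$ for all $X\subseteq V$.
\end{claim}
\begin{proof}
On subsets of $V$, the function $\hat d+b$ is the cut function of the hypergraph in which the uncolored copies have been trimmed and the colors have been merged but not yet trimmed. Hence $f:=\hat d+b-R$ satisfies \eqref{eq:sub} or \eqref{eq:posi} for every pair of sets. If $Y\subseteq W\in\mathcal W$, then the units that meet $Y$ have distinct colors. So $\hat d(Y)+b(Y)=d(Y)+x[Y]$, which gives $f(Y)\ge0$ and $f(W)=0$.

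Among the minimizers of $f$, choose a set $X$ that splits as few members of $\mathcal W$ as possible. Suppose that $X$ splits $W$. Since $f(X\cap W)\ge0$, $f(W-X)\ge0$ and $f(W)=0$, one of $X\cup W$ and $X-W$ is also a minimizer. It splits fewer members, a contradiction. So $X$ splits no member of $\mathcal W$, and hence no unit. Then $f(X)=d(X)+c(X)-R(X)\ge0$ by \eqref{eq:c}.
\end{proof}

The remaining argument is due to \cite{BK}. The function $\hat p:=R-\hat d$ is symmetric and skew-supermodular, and $\hat p\le b$ by Claim~\ref{cl:weak}. Since $\hat p\ge p$, some set $Z$ has $\hat p(Z)\ge K$. Let $X\subseteq V$. By skew-supermodularity and symmetry, one of the pairs $(A,B)=(X\cap Z,\,V-(X\cup Z))$ and $(A,B)=(X-Z,\,Z-X)$ satisfies $\hat p(X)+\hat p(Z)\le\hat p(A)+\hat p(B)$. In both cases $A\subseteq X$ and $B\subseteq V-X$, and so
\[
\hat p(X)\le b(X)+b(V-X)-K.
\]
There are only $K$ colors, so the right-hand side is at most the number of colors that meet both $X$ and $V-X$. That number is $d_{G^*}(X)-\hat d(X)$. Thus $d_{G^*}(X)\ge R(X)$ for all $X\subseteq V$, and Lemma~\ref{lem:sink}(2) applies.
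\end{proof}

\subsection{Number of Hyperedges and Run-time}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:circular}]
By Lemma~\ref{lem:correct}, it remains to count hyperedges and time. Call an index $i$ \emph{partial} if $0<x_i<w_i$. Suppose that $e_i=\{v\}$ with $v\neq t$, and take $C\ni v$ from Lemma~\ref{lem:sink}(1). Then $w[C]=r(v)-d(C)\le p(C)\le x[C]$, so $x_i=w_i$. At most one $e_i$ equals $\{t\}$. By Theorem~\ref{thm:tree}(3), at most $\min\{n,k\}$ indices are partial.

Let $k'$ indices have $x_i>0$. The uncolored copies give at most $k-k'+\min\{n,k\}$ hyperedges. As we go around the $K$ colors, the merged hyperedge changes only at the endpoints $\theta_i$ and $\theta_i+x_i$. By Theorem~\ref{thm:tree}(4), the colors give at most $k'+\min\{n,k'\}$ hyperedges. So the $k$ hyperedges at $s$ are replaced by at most $k+2\min\{n,k\}$ hyperedges.

The algorithm computes one Gomory--Hu tree of $G$ and one ordered tree of $J$, and calls Theorem~\ref{thm:tree} once. All values $d(D_v)$ can be found in $O(L\log n)$ time by least common ancestor queries. With Lemma~\ref{lem:ordered}(2), this gives Theorem~\ref{thm:circular}; the bound for rank three follows from (F2) and (F3).

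For Theorem~\ref{thm:main}, we compute the two trees with $n$ and $n-1$ maximum flows, using Lemma~\ref{lem:ordered}(1). We then sort the endpoints and sweep around the colors, writing out at most $2k$ merged hyperedges with at most $n$ vertices each. As $k\le2^n$, this takes $O(nL)$ time. The two time bounds follow from (F2) and (F1), since $L=O(n(n+m))$.
\end{proof}

\section{Degree-specified Connectivity Augmentation}

\begin{proof}[Proof of Theorem~\ref{thm:aug}]
Obtain $G$ from $G_0$ by adding a vertex $s$ and an edge $sv$ of weight $\mu(v)$ whenever $\mu(v)>0$. If $H$ is a solution, then $d_G(X)=d_{G_0}(X)+\mu(X)\ge d_{G_0+H}(X)$ for all $X\subseteq V$. So it is necessary that $\lambda_G(u,v)\ge r(u,v)$ for all pairs. Given a Gomory--Hu tree of $G$, we can test this in $O(n^2)$ time. If it holds, apply Theorem~\ref{thm:main}, and let $H$ consist of the hyperedges that replace the edges at $s$. Merges and trims preserve the degrees in $V$, so $H$ is a solution. It has at most $k+2\min\{n,k\}\le3n$ hyperedges.
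\end{proof}

\section{Circular Covers of Tree Instances}\label{sec:tree}

In this section, we prove Theorem~\ref{thm:tree}. For an integer vector $0\le x\le w$ and a subtree $X$, we write $\sigma_x(X):=x[X]-q(X)$ for the \emph{slack} of $X$.

\subsection{Properties of Tight Sets}

\begin{lemma}\label{lem:uncross}
If two subtrees $X$ and $Y$ intersect, then $X\cap Y$ and $X\cup Y$ are subtrees and
\[
\sigma_x(X\cap Y)+\sigma_x(X\cup Y)\le\sigma_x(X)+\sigma_x(Y).
\]
In particular, if $x$ covers $q$, then the maximal $x$-tight subtrees are pairwise disjoint.
\end{lemma}
\begin{proof}
The tops of $X\cap Y$ and $X\cup Y$ are those of $X$ and $Y$ in some order, and $\gamma$ is modular. The function $d(X)+x[X]$ satisfies \eqref{eq:sub}, because it is the cut function obtained by adding one new common vertex to $x_i$ copies of $e_i$ for every $i$. This proves the inequality. If $x$ covers $q$, it follows that the union of two intersecting tight subtrees is tight.
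\end{proof}

The next lemma lets us move copies within tight subtrees. Consider a set of colored \emph{units}, each with a non-empty \emph{location} $\subseteq V$. The coloring \emph{serves} $q$ if, for every subtree $X$, the units whose location lies in $X$ have at least $q(X)$ colors.

\begin{lemma}\label{lem:move}
Let $x$ cover $q$, and take $x_i$ units with location $e_i$ for every $i$. Give some units a new location, so that the old and new locations of each such unit lie in a common $x$-tight subtree. If a coloring serves $q$ for the new locations, then it serves $q$ for the old locations.
\end{lemma}
\begin{proof}
Using the old locations, let $\mathrm{loss}(X)$ be the number of units in $X$ minus the number of their colors. This function is monotone, and we must show that $\mathrm{loss}(X)\le\sigma_x(X)$ for every subtree $X$. Let $X'$ be the union of $X$ and all maximal $x$-tight subtrees that meet $X$. Adding these one at a time and applying Lemma~\ref{lem:uncross} gives $\sigma_x(X')\le\sigma_x(X)$. The subtree $X'$ contains or avoids every maximal tight subtree, so it contains the same units for the old and the new locations. Hence $\mathrm{loss}(X)\le\mathrm{loss}(X')\le\sigma_x(X')\le\sigma_x(X)$.
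\end{proof}

\subsection{Computing Minimal Covers}

Given an upper bound $y$ and a vector $x\le y$, we write $x^{(i)}:=(y_1,\dots,y_i,x_{i+1},\dots,x_k)$ for $0\le i\le k$.

\begin{lemma}\label{lem:mincover}
Let $0\le x^0\le y\le w$ be integer vectors such that $y$ covers $q$. Then there is an integer vector $x$ with $x^0\le x\le y$ that covers $q$ and has the following property: every $e_j$ with $x_j>x^0_j$ lies in an $x^{(j-1)}$-tight subtree. It can be found with $O(\log n)$ minimum-cost flow computations on networks with $O(L)$ arcs, and $O(L\log n)$ further time.
\end{lemma}

Since $x\le x^{(j-1)}$ and $x$ covers $q$, such a subtree $W$ is also $x$-tight, and $x_i=y_i$ for all $i<j$ with $e_i\subseteq W$.

\begin{proof}
We start with $x=x^0$ and process the subtree $V$. To process a subtree $C$, we choose a vertex $c\in C$ such that every component of $T[C-c]$ has at most $|C|/2$ vertices. We process these components recursively, and then raise $x$ by one flow computation. Only coordinates $i$ with $e_i\subseteq C$ will be changed. We prove by induction that afterwards
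\begin{enumerate}[label=(\alph*),nosep]
\item $\sigma_x(X)\ge0$ for all subtrees $X\subseteq C$, and
\item for all $0\le i<j$ with $e_j\subseteq C$ and $x_j>x_j^0$, some $x^{(i)}$-tight subtree of $C$ contains $e_j$.
\end{enumerate}
For $C=V$ this gives the lemma.

\paragraph{The network.}
Define $\pi:C\to\Z$ as follows. Let $\pi(c):=h(c)-\gamma(c)$. For a proper ancestor $u$ of $c$, let $\pi(u):=h(u)-h(u')-\gamma(u)$, where $u'$ is the child of $u$ on the path to $c$. For all other vertices, let $\pi(v):=-\gamma(v)$. The sum telescopes, so $\pi(X)=h(\tp(X))-\gamma(X)$ for all subtrees $X$ with $c\in X\subseteq C$.

The nodes of the network are the vertices of $C$, a sink $\tau$, and two nodes $e^-,e^+$ for every hyperedge $e$ of $J$ that meets $C$. Arcs have infinite capacity and cost zero unless stated otherwise.
\begin{itemize}[nosep]
\item Every edge of $T[C]$ is an arc directed towards $c$.
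\item There are arcs $ve^-$ for $v\in e\cap C$, and an arc $e^-e^+$ whose capacity is the weight of $e$.
\item If $e\subseteq C$, there are arcs $e^+v$ for $v\in e$. Otherwise there is an arc $e^+\tau$.
\item If $e_i\subseteq C$, there are two arcs from $e_i^+$ to $\tau$. One has capacity $x_i$. The other, called $a_i$, has capacity $y_i-x_i$ and cost $i$.
\item A vertex $v$ with $\pi(v)>0$ has supply $\pi(v)$. A vertex with $\pi(v)<0$ has an arc $v\tau$ of capacity $-\pi(v)$.
\end{itemize}
For a vector $z$ with $x\le z\le y$, let $N(z)$ be this network with the capacity of each $a_i$ set to $z_i-x_i$. The \emph{surplus} of a node set $Z\not\ni\tau$ is the capacity leaving $Z$ minus the supply in $Z$. If $X:=Z\cap C$ is empty, then the surplus is non-negative. If $X$ is non-empty and the surplus is finite, then $X$ is a subtree containing $c$.

Fix such a subtree $X$, and place the nodes $e^-,e^+$ so as to minimize the surplus. A hyperedge that avoids $X$ contributes nothing, and one that crosses $X$ contributes its weight. A hyperedge inside $X$ contributes $\min\{w_i,z_i\}=z_i$ if it is $e_i$, and nothing if it is not on the list. So the minimum surplus is $d(X)+z[X]-\pi(X)=\sigma_z(X)$. By the max-flow min-cut theorem, all supply can be sent to $\tau$ in $N(z)$ if and only if $\sigma_z(X)\ge0$ for all subtrees $X$ with $c\in X\subseteq C$.

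In particular, this is possible in $N(y)$. Take an integral minimum-cost flow $f$ that does so, and replace $x$ by $\bar x$, where $\bar x_i:=x_i+f(a_i)$ if $e_i\subseteq C$. The flow $f$ is feasible in $N(\bar x)$. Every subtree of $C$ contains $c$ or lies in a component of $T[C-c]$, so (a) holds for $\bar x$.

\paragraph{Tightness.}
Fix $i$, and let $I:=\{j>i:\bar x_j>x_j\}$. If $I=\emptyset$, then $\bar x^{(i)}=x^{(i)}$, and (b) follows by induction. Otherwise, let $Z$ be the set of nodes reachable from $\{e_j^+:j\in I\}$ in the residual network of $f$ in $N(y)$ with $\tau$ removed. Every arc from $Z$ to $\tau$ of cost at most $i$ is saturated, since otherwise it would close a negative residual cycle with the reverse of some $a_j$, $j\in I$. Hence, in $N(\bar x^{(i)})$, the flow $f$ saturates all arcs leaving $Z$ and vanishes on all arcs entering $Z$. So $Z$ has surplus zero. The set $X:=Z\cap C$ is therefore a subtree that contains $e_j$ for all $j\in I$, and its slack under $\bar x^{(i)}$ is at most zero. By (a), it is $\bar x^{(i)}$-tight.

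It remains to consider an $e_j$ with $j>i$ that was raised earlier. By induction, it lies in an $x^{(i)}$-tight subtree $W$ of a component of $T[C-c]$. The vectors $x^{(i)}$ and $\bar x^{(i)}$ differ only on hyperedges inside $X$. So if $W\cap X=\emptyset$, then $W$ stays tight. Otherwise $\sigma_{x^{(i)}}(X\cap W)\ge0$ by (a) for that component, and Lemma~\ref{lem:uncross} gives $\sigma_{x^{(i)}}(X\cup W)\le\sigma_{x^{(i)}}(X)$. Passing to $\bar x^{(i)}$ adds the same amount to both sides. By (a), the subtree $X\cup W$ is $\bar x^{(i)}$-tight. This proves (b).

\paragraph{Run-time.}
The recursion has depth $O(\log n)$. The network for $C$ has $O(|C|+\sum_e|e\cap C|)$ arcs. The sets $C$ at one depth are disjoint, so their networks can be solved together as one network with $O(L)$ arcs. To compute $f$, infinite capacities may be replaced by the total supply.
\end{proof}

\subsection{The Algorithm}

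A \emph{leaf} is a vertex without children. For a subtree $U$ containing the root, let $q_U$ be the demand obtained by setting $h$ to zero outside $U$. Thus $q_U(X)=q(X)$ if $\tp(X)\in U$, and $q_U(X)\le0$ otherwise. A \emph{pendant path} of $U$ is a maximal path that goes upwards from a leaf of $T[U]$ and contains no vertex with two or more children in $U$. Every vertex $v\in U$ holds a \emph{string}, which is a sequence of units; its length is $\mu(v)$. The string $S_P$ of a pendant path $P$ is the concatenation of the strings of its vertices, from top to bottom.

\begin{enumerate}
\item Apply Lemma~\ref{lem:mincover} with $x^0=0$ and $y=w$ to obtain $x$.
\item For every $i$, append a block of $x_i$ units, the copies of $e_i$, to the string of an arbitrary vertex of $e_i$. Set $U:=V$.
\item While $T[U]$ has at least two leaves, perform the following round.
\begin{enumerate}
\item Let $U'$ be $U$ without its pendant paths.
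\item Add to $J$ a singleton hyperedge $\{v\}$ of weight $\mu(v)$ for every $v\in U$; this does not change $d$. Use these singletons as the list, with parents before children. Apply Lemma~\ref{lem:mincover} to the demand $q_{U'}$, with upper bound $\mu$, and with lower bound $\mu$ on $U'$ and $0$ on $U-U'$. Call the result $\nu$.
\item For every pendant path $P$, append the first $\nu(P)$ units of $S_P$ as one block to the string of the parent of $\tp(P)$. The other units of $P$ take no part in later rounds. Set $U:=U'$.
\end{enumerate}
\item Now $U$ is a single pendant path $P_0$. Give the units of $S_{P_0}$ the positions $0,1,2,\dots$. Then go through the removed paths $P$ in reverse order of removal. The first $\nu(P)$ units of $S_P$ already have consecutive positions; continue this numbering along $S_P$, starting from $0$ if $\nu(P)=0$. The color of a unit is its position modulo $K$.
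\end{enumerate}

Every string $S_P$ receives consecutive positions. In particular, so do the copies of each $e_i$. We let $\theta_i$ be the color of the first one, and put $\theta_i:=0$ if $x_i=0$.

\subsection{Correctness of the Algorithm}

In the next two lemmas, a unit held by $v$ has location $\{v\}$.

\begin{lemma}\label{lem:round}
Whenever the test in Step 3 is made, $\mu$ covers $q_U$. In every round and for every pendant path $P$, the first $\nu(P)$ units of $S_P$ include exactly $\nu(v)$ units from each $v\in P$. Each of these units lies in a subtree that contains the parent of $\tp(P)$ and is $\nu$-tight for $q_{U'}$.
\end{lemma}
\begin{proof}
After Step 2 we have $\mu(X)\ge x[X]\ge q(X)$ for all subtrees $X$. Consider a round in which $\mu$ covers $q_U$. Since $q_{U'}\le q_U$, Lemma~\ref{lem:mincover} applies.

Let $v$ be the lowest vertex of $P$ with $\nu(v)>0$, if there is one. It lies in a $\nu$-tight subtree $W$ in which all vertices listed before $v$ satisfy $\nu=\mu$. Since $q_{U'}(W)=\nu(W)>0$, the top of $W$ lies in $U'$. So $W$ contains the parent of $\tp(P)$ and all vertices of $P$ above $v$, and these satisfy $\nu=\mu$. This proves the last two statements.

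Finally, a subtree with its top in $U'$ that meets $P$ contains the parent of $\tp(P)$. So after the round it holds at least as many units as $\nu$ assigns to it. Hence the new $\mu$ covers $q_{U'}$.
\end{proof}

\begin{lemma}\label{lem:serve}
Whenever the test in Step 3 is made, the final coloring of the units then held by $U$ serves $q_U$.
\end{lemma}
\begin{proof}
We use backward induction. Subtrees whose top is outside $U$ have no positive demand. Let $X$ be a subtree whose top lies on a pendant path $P$ of $U$. Then $X\cap U$ is a subpath of $P$, so the units in $X$ are consecutive in $S_P$. They have $\min\{K,\mu(X)\}\ge q_U(X)$ colors, by Lemma~\ref{lem:round} and the choice of $K$. This also settles the final stage, where $U=P_0$.

The remaining subtrees have their top in $U'$. By induction, the coloring serves $q_{U'}$ after the round. By Lemma~\ref{lem:round}, we may apply Lemma~\ref{lem:move} to $\nu$ and $q_{U'}$. It shows that the same units serve $q_{U'}$ from their locations before the round.
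\end{proof}

\subsection{Number of Endpoints and Run-time}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Property (2) follows from Lemma~\ref{lem:mincover}. So Step 2 moves every unit within an $x$-tight subtree. Lemma~\ref{lem:serve} for $U=V$ and Lemma~\ref{lem:move} now give property (1).

For property (3), let $\Pi_i$ be the partition of $V$ into the maximal $x^{(i)}$-tight subtrees and the remaining single vertices. Both $x^{(i-1)}$ and $x^{(i)}$ cover $q$, and $x^{(i-1)}\le x^{(i)}$. So every $x^{(i)}$-tight subtree is $x^{(i-1)}$-tight, and $\Pi_i$ refines $\Pi_{i-1}$. Suppose that $|e_i|\ge2$ and $0<x_i<w_i$. By Lemma~\ref{lem:mincover}, $e_i$ lies in a class of $\Pi_{i-1}$. It lies in no $x^{(i)}$-tight subtree, since that subtree would have negative slack under $x^{(i-1)}$. So $\Pi_{i-1}$ has fewer classes than $\Pi_i$. This can happen at most $n-1$ times.

For property (4), note that every non-empty block begins with the first copy of some $e_j$, by induction over the rounds. Consider the block of $e_i$ from Step 2, and let $S_P$ be the first path string that contains it. Either another non-empty block follows it in $S_P$, in which case $\theta_i+x_i\equiv\theta_j$ for some $j$ with $x_j>0$, or it ends $S_P$. There are at most $n$ paths, so there are at most $k'+n$ endpoints.

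Every leaf of $T[U']$ has at least two children in $U$, and each of them is the top of a pendant path. So each round at least halves the number of leaves, and Lemma~\ref{lem:mincover} is called $O(\log n)$ times. We store a string as a list of blocks with their lengths. There are at most $k+n$ blocks in total, so Step 4 takes $O(k+n)$ arithmetic operations. Every block lies in a tight subtree and thus has length at most $K$, so reduction modulo $K$ needs only subtractions.
\end{proof}

\section{Conclusion}

We showed that a local connectivity preserving complete h-splitting-off can be written out in $nL^{1+o(1)}$ time for polynomially bounded weights, and that this is optimal up to the factor $L^{o(1)}$. We also showed that one circular arc per hyperedge at $s$ always describes a solution. Two questions remain open.
\begin{enumerate}
\item Can the circular description be found in almost-linear time for every rank? By Theorem~\ref{thm:circular}, an almost-linear time algorithm for Gomory--Hu trees of weighted hypergraphs would suffice.
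\item When $G$ is a graph, our output may contain large hyperedges. Can the same tree be used to find Mader's splitting-off, whose output is a graph, in almost-linear time?
\end{enumerate}

\appendix

\section{An Example with a Large Output}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Partition $V$ into sets $A$ and $B$ of cardinality $n/2$, and put $\ell:=k-1$. Let $f_1,\dots,f_\ell$ be distinct non-empty subsets of $B$, chosen as small as possible. The hypergraph $G$ has the hyperedges $A+s$ and $B$, each of weight $\ell$, and the hyperedges $f_1+s,\dots,f_\ell+s$, each of weight one.

Let $a\in A$ and $b\in B$. A cut separating $a$ from $b$ splits $A+s$, or splits $B$, or has the sides $A+s$ and $B$. In each case its value is at least $\ell$, so $\lambda_G(a,b)\ge\ell$. Hence every local connectivity preserving complete h-splitting-off has at least $\ell$ copies that meet both $A$ and $B$. Each of these is merged from a copy of $A+s$ and at least one $f_i+s$, and there are only $\ell$ copies of either kind. So the solution consists of $B$ and $A\cup f_1,\dots,A\cup f_\ell$. Its size is at least $\ell n/2$.

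Since $\ell\ge n/2$ and $|f_i|\le\lceil\log_2k\rceil$, we have $\ell\le L=O(\ell\log k)$. Hence $\ell=\Omega(L/\log L)$. If $k\le n^2/8$, then $|f_i|\le2$ for all $i$, and so $\ell=\Omega(L)$.
\end{proof}

\section{Computing Ordered Trees}\label{app:ordered}

We prove Lemma~\ref{lem:ordered}. For graphs, Kolmogorov \cite{Kol} proved part (1) and gave divide-and-conquer rules similar to the one that we use for part (2).

\begin{proof}[Proof of Lemma~\ref{lem:ordered}(1)]
For $j\ge2$, let $D_j$ be the inclusionwise minimal set of minimum cut value that contains $v_j$ and avoids $v_1,\dots,v_{j-1}$. One maximum flow finds it. Let $2\le i<j$. If $v_j\in D_i$, then $d(D_i\cup D_j)\ge d(D_i)$. So $d(D_i\cap D_j)\le d(D_j)$ by \eqref{eq:sub}, and minimality gives $D_j\subseteq D_i$. If $v_j\notin D_i$, then $d(D_i-D_j)\ge d(D_i)$. So $d(D_j-D_i)\le d(D_j)$ by \eqref{eq:posi}, and minimality gives $D_i\cap D_j=\emptyset$. Put $D_1:=V$, and let the parent of $v_j$ be the last $v_i$ with $i<j$ and $v_j\in D_i$. Then $D_j$ is the set of descendants of $v_j$.
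\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ordered}(2)]
We give a recursion for a hypergraph $H$ with terminals $v_1,\dots,v_\ell$. If $\ell=2$, one maximum flow suffices. Otherwise, let $A$ consist of $v_1$ and the next $\lceil(\ell-1)/2\rceil$ terminals. Contract $A$, compute a Gomory--Hu tree, and root it at the contracted vertex. The branches at the root partition the vertices outside $A$ into sets $S$ with two properties:
\begin{enumerate}[label=(\roman*),nosep]
\item $S$ is a minimum cut separating some vertex $c_S\in S$ from $A$, and
\item for every $v\in S$, some minimum cut separating $v$ from $A$ lies inside $S$.
\end{enumerate}
Let $S_1,\dots,S_b$ be the branches that contain a terminal. Obtain $H_0$ from $H$ by contracting each $S_i$ to a non-terminal; its terminals are those of $A$. For $i\in[b]$, obtain $H_i$ by contracting the complement of $S_i$ to a root; its other terminals are those in $S_i$, in the given order. Solve all these instances recursively. In the tree of $H_0$, delete the leaf $S_i$ and identify its parent with the root of the tree of $H_i$.

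To verify the result, let $X$ be an optimal set for a terminal $v_j$ in $H$. Suppose first that $v_j\in A$. If $c_{S_i}\in X$, then (i) and \eqref{eq:sub} give $d(X\cup S_i)\le d(X)$. Otherwise, (i) and \eqref{eq:posi} give $d(X-S_i)\le d(X)$. So some optimal set splits no $S_i$, and the set found in $H_0$ is optimal. Suppose next that $v_j\in S_i$, and let $Y\subseteq S_i$ be a cut for $v_j$ as in (ii). Since $X\cup Y$ avoids $A$, inequality \eqref{eq:sub} gives $d(X\cap Y)\le d(X)$. So the set found in $H_i$ is optimal.

The recursion has depth $O(\log n)$, and the non-root terminals of an instance are partitioned among its children. The total number of non-root vertices grows by at most $n$ per level, so each level has $O(n\log n)$ vertices. Define the \emph{excess} of a hyperedge as the number of its non-root vertices minus one, or as zero if it has none. The excesses of the images of a hyperedge in $H_0,\dots,H_b$ sum to at most its excess in $H$. A hyperedge $e$ of positive excess has excess at least $|e|/3$. Among the hyperedges of excess zero, we discard singletons and merge parallel ones, which leaves at most one per vertex. So each level has total size $O(L+n\log n)$. Contraction does not increase the rank.

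Finally, one Gomory--Hu tree computation serves a whole level: identify the contracted sets $A$ of all its instances into a single vertex. On sets avoiding this vertex, the cut function is the sum of the cut functions of the instances. Hence the non-empty intersections of the branches with each instance again satisfy (i) and (ii). Indeed, a piece of a branch $S$ that does not contain $c_S$ has cut value zero. The instances with $\ell=2$ on one level can likewise be solved by one maximum flow.
\end{proof}

\end{document}
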